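# Evolving quantum circuits with asymptotically minimal CNOT count for $k$-uniform entangled states

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many entangling gates are needed to prepare highly entangled states, and how quickly an evolutionary algorithm (EA) can find circuits of that size. Entanglement is quantified by Scott's measures $Q_k$. The first of these is the Meyer–Wallach (MW) measure, and $Q_k=1$ characterizes the $k$-uniform states. We prove that every $n$-qubit circuit of CNOT and arbitrary single-qubit gates that reaches $Q_k=1$ contains at least $\gamma_k n$ CNOT gates, where

$$\gamma_k=2-\frac{1}{\lfloor k/2\rfloor+1}-\frac{1}{\lceil k/2\rceil+1}.$$

We also give a mutation-only EA that, for every $k\ge2$ and all sufficiently large $n$, reaches $Q_k=1$ in $O(kn\log n)$ expected generations. Its circuit has at most $\lceil\gamma_k n\rceil+\lfloor k/2\rfloor$ CNOT gates. The asymptotic cost per qubit is therefore exactly $\frac12,1,\frac76,\frac43,\frac{17}{12},\frac32,\dots$ for $k=1,2,3,\dots$, and it stays below two at every order.

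## 1 Introduction

Quantum computers draw much of their power from entanglement, which they create with two-qubit gates. These gates are also a main source of error on present hardware. It is therefore important to know how few of them suffice for a prescribed amount of entanglement, and how to find the corresponding circuits.

EAs have been applied to this question several times. Fan et al. [1] evolved circuits for highly entangled states of up to six qubits, and Sadowski [2] found simpler circuits by genetic programming. Bhandari, Nichele, Denysov and Lind [3] used a mutation-based EA with the MW measure [4] as fitness and reported scores of about 0.999 for three, four and five qubits. They discussed the trade-off between gate count, entanglement and search cost, and left larger systems open. A search guided by a language model has since reached MW value one on 25 qubits [5]. These results are numerical.

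The MW measure only sees single qubits, so a product of Bell pairs already maximizes it. A stronger requirement is that every set of $k$ qubits be maximally mixed. Such states are called *$k$-uniform* [6], and the MW problem is the case $k=1$. Majidy, Hangleiter and Gullans [7] found scalable fault-tolerant circuits for $k\le4$ by numerical search. Miller et al. [8] found a seven-CNOT circuit for a 3-uniform state of six qubits. The standard preparation of a graph state, with one gate per edge [9, 10], needs at least $kn/2$ gates, because $k$-uniformity forces every vertex to have degree at least $k$. Linear-size encoders are known for good quantum codes [11], and automated methods give short circuits for individual stabilizer states [12].

Less is known about lower bounds. The closest result is due to Kumabe, Mori and Yoshimura [13]: a Clifford circuit needs at least $n+r-2$ two-qubit gates to prepare a connected graph state of rank-width $r$. Since $k$-uniformity does not force $r$ to grow with $n$, this gives no leading constant above one. To our knowledge, the optimal constant was not known for any $k\ge3$.

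This work has two aims. The first is to give an EA that provably finds short circuits for $k$-uniform states of arbitrarily many qubits. The second is to show that no CNOT circuit, Clifford or not, improves on them by more than $\lfloor k/2\rfloor$ gates.

Section 2 describes the algorithm and the entanglement measures. Subsection 3.1 presents the circuits and the running time, and Subsection 3.2 presents the lower bound and its consequences. Section 4 discusses the scope of the results. The proofs are in **Supplementary Notes I–IV**.

## 2 Methods

For a given order $k$ we write

$$a=\lfloor k/2\rfloor+1,\qquad b=\lceil k/2\rceil+1,\qquad \sigma=\frac1a+\frac1b,$$

so that $a+b=k+2$ and $\gamma_k=2-\sigma$.

### 2.1 Evolutionary algorithm: Chromosomes, mutation and fitness

Let $k\ge2$ and $n\ge b^2$. A chromosome has one gene per qubit, and a gene consists of a left label and a right label. There are $\lfloor n/a\rfloor$ left labels, each used $a$ or $a+1$ times. There are $\lfloor n/b\rfloor$ right labels, each used $b$ or $b+1$ times. A chromosome is thus a bipartite multigraph $G$ whose vertices are the labels and whose $n$ edges are the qubits.

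A mutation picks two genes independently and uniformly at random and exchanges their right labels. This preserves all degrees.

Let $\kappa(G)$ be the number of connected components. Let $\ell(e)$ be the length of a shortest cycle through the edge $e$, with $\ell(e)=\infty$ if there is none. Two parallel edges form a cycle of length two. The fitness, which is to be minimized, is

$$F(G)=\kappa(G)-1+\sum_e\max\Big\{0,\;k+1-\frac{\ell(e)}2\Big\}.\tag{1}$$

It vanishes exactly when $G$ is connected and has girth at least $2k+2$. Breadth-first search evaluates it in $O(n^2)$ operations, without simulating a quantum state.

The algorithm starts from an arbitrary chromosome. In each generation it produces one mutant, which replaces the parent unless its value of $F$ is larger.

### 2.2 Assessing entanglement and circuit cost

For a pure state of $n\ge2k$ qubits with reduced density matrices $\rho_A$, Scott's measure [6] is

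$$Q_k=\frac{2^k}{2^k-1}\left(1-\binom nk^{-1}\sum_{|A|=k}\operatorname{Tr}\rho_A^2\right).\tag{2}$$

Here $Q_1$ is the MW measure. The value $Q_k=1$ is equivalent to $k$-uniformity and implies $Q_j=1$ for all $j\le k$. Every set of $j\le k$ qubits then has the maximal von Neumann entropy $j$.

Our circuits act on $|0\rangle^{\otimes n}$ and consist of arbitrary single-qubit unitaries and CNOT gates between arbitrary pairs of qubits. A controlled-$Z$ gate counts as one CNOT. We write $C(n,k)$ for the smallest number of CNOT gates in a circuit whose output has $Q_k=1$.

## 3 Results

### 3.1 Realizing $k$-uniform states with evolved circuits

Let $G$ be a connected simple graph with one qubit on each of its $n$ edges. For a bit string $x$, let $z_v(x)\in\{0,1\}$ be the parity of the bits on the edges at the vertex $v$. We decode $G$ into the state

$$|\psi_G\rangle=2^{-n/2}\sum_{x\in\{0,1\}^n}\ \prod_v i^{\,z_v(x)}\,|x\rangle.\tag{3}$$

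Up to single-qubit phases, this is the graph state of the line graph of $G$. The standard preparation spends $\binom d2$ gates on a vertex of degree $d$. A spanning tree lets us spend only $d-1$ on every vertex but one.

**Proposition 1.** *Let $G$ be a connected simple graph with $n$ edges and $\nu$ vertices.*

*(i) If $G$ has a vertex of degree $d\ge2$, then $|\psi_G\rangle$ can be prepared with $2n-\nu+d-2$ CNOT gates.*

*(ii) Let $k\ge2$. Suppose that $G$ has girth greater than $2k$, that all degrees are at least $a$, and that the degrees at the two ends of every edge sum to at least $k+2$. Then $|\psi_G\rangle$ is $k$-uniform.*

The circuit and the proof are in **Supplementary Note I**. A chromosome with $F=0$ satisfies all these conditions, with $d=a$. The fitness (1) therefore certifies $Q_k=1$, and it remains to show that evolution reaches it.

**Theorem 2.** *Let $k\ge2$ and $n\ge8b^{2k}$. From any initial chromosome, the EA reaches $F=0$ after an expected number of at most*

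$$2(k+1)\,n\,\big(1+\ln((k+1)n)\big)$$

*generations. The decoded circuit has $Q_k=1$, and its number of CNOT gates is*

$$2n-\lfloor n/a\rfloor-\lfloor n/b\rfloor+a-2.\tag{4}$$

The proof is in **Supplementary Note II**. It also applies to any elitist population scheme that mutates a best chromosome at least once per generation.

### 3.2 Bounding the size of entangling circuits

Our main result shows that the leading term of (4) cannot be improved.

**Theorem 3.** *Let $k\ge1$ and $n\ge2k$. If every $k$-qubit reduced density matrix of the output of a circuit has full rank, then the circuit contains at least $\gamma_k n$ CNOT gates.*

The proof is in **Supplementary Notes III and IV**. Since only full rank is required, the bound also covers approximately uniform states whose $k$-qubit marginals are at operator-norm distance less than $2^{-k}$ from $I/2^k$. It remains valid if CNOT is replaced by any gates of operator Schmidt rank two, such as controlled unitaries or $XX$ and $ZZ$ rotations.

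The count (4) is an integer smaller than $\gamma_k n+a$, so the two theorems combine as follows.

**Corollary 4.** *For $k\ge2$ and $n\ge8b^{2k}$,*

$$\lceil\gamma_k n\rceil\ \le\ C(n,k)\ \le\ \lceil\gamma_k n\rceil+\lfloor k/2\rfloor,$$

*and the circuit found by the EA satisfies the upper bound.*

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 10 | $k\to\infty$ |
|---|---|---|---|---|---|---|---|---|
| Standard graph-state preparation, at least | 1/2 | 1 | 3/2 | 2 | 5/2 | 3 | 5 | $\infty$ |
| Optimal cost $\gamma_k$ | 1/2 | 1 | 7/6 | 4/3 | 17/12 | 3/2 | 5/3 | 2 |

*Table 1: CNOT gates per qubit for $k$-uniform states, in the limit of many qubits.*

#### 3.2.1 Orders one and two

The MW case is elementary. Every qubit must take part in a CNOT gate. Bell pairs, together with one three-qubit GHZ state when $n$ is odd, then give $C(n,1)=\lceil n/2\rceil$.

For $k=2$ and $n\ge5$, Proposition 1 applies to the cycle of length $n$ and yields the familiar ring cluster state. With Theorem 3 this gives $C(n,2)=n$ for all $n\ge5$.

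#### 3.2.2 Order three

For $k=3$, checking the six residues shows that (4) equals $\lceil7n/6\rceil$ unless $n\equiv5\pmod6$. In that case, take a chromosome with $n+1$ genes and $F=0$. Replace one vertex of degree two and its two edges by a single edge. The new graph has girth at least seven and satisfies Proposition 1, which gives $(7n+1)/6$ gates. Hence

$$C(n,3)=\lceil7n/6\rceil\qquad\text{for all }n\ge8\cdot3^6.$$

Theorem 3 also shows that the seven-CNOT circuit of Miller et al. [8] is optimal, even when non-Clifford single-qubit gates are allowed.

#### 3.2.3 Higher orders

The construction can succeed far below the threshold in Theorem 2. The Petersen graph gives a 4-uniform state of 15 qubits with 21 CNOT gates (**Supplementary Note I**), so $20\le C(15,4)\le21$. The standard graph-state preparation needs at least 30.

The lower bound holds at every size. For example, the logical zero state of the 23-qubit Golay code is 6-uniform and therefore needs at least 35 CNOT gates. The circuit found in Ref. [12] has 44.

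## 4 Discussion and conclusions

We have determined the CNOT cost of $k$-uniform entanglement, for every $k$ and all large $n$, up to an additive term that does not depend on $n$. We have also shown that an EA attains this cost in $O(kn\log n)$ expected generations. This extends the entanglement results of Ref. [3] from five qubits to arbitrarily many, and from the MW measure to all of Scott's measures.

The results also clarify the trade-off between circuit size and entanglement. The best attainable $Q_k$ cannot fall when more gates are allowed, because extra single-qubit gates leave it unchanged. The decline reported for longer circuits in Ref. [3] is thus a property of the search. The true cost rises with $k$ and saturates at two CNOT gates per qubit.

Several limitations remain. Our EA uses a tailored encoding and a combinatorial fitness, and we make no claim about the running time of EAs on unrestricted gate lists. The threshold $8b^{2k}$ grows quickly, so the lower bound need not be tight when $k$ is comparable to $n$. For $k\ge4$, a gap of at most $\lfloor k/2\rfloor$ gates is still open. Future work could also determine the optimal constants for restricted qubit connectivity, or when a general two-qubit unitary counts as one gate.

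## Data and code availability

All results are analytical. No data were generated and no code was run.

## Supplementary Note I: Preparation and uniformity of the decoded states

Placing phases on parities is a standard technique in circuit synthesis [14]. The saving at a single vertex corresponds to the known fact that the graph state of a complete graph on $d$ qubits needs only $d-1$ gates [13].

**Proof of Proposition 1(i).** Choose a spanning tree rooted at a vertex $v_0$ of degree $d$. For $v\ne v_0$, let $e_v$ be the edge from $v$ to its parent. The circuit has three stages.

1. Prepare every qubit $e_v$ in $(|0\rangle+i|1\rangle)/\sqrt2$ and all other qubits in $|+\rangle$.
2. Visit the vertices $v\ne v_0$, children before parents. At $v$, apply a CNOT from each other edge at $v$ to $e_v$.
3. With $d-2$ CNOT gates, write the parity of $d-1$ edges at $v_0$ onto one of them. Apply $\operatorname{diag}(1,i)$ to this qubit and to the remaining edge at $v_0$, and a controlled-$Z$ between the two. Then undo the $d-2$ CNOT gates.

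When $v$ is visited in stage 2, all its other edges already hold their final values. Hence $z_v$ of the final string equals the initial bit on $e_v$. Stage 2 permutes the basis states, so it leaves $|x\rangle$ with amplitude $2^{-n/2}\prod_{v\ne v_0}i^{z_v(x)}$.

Stage 3 supplies the factor $i^{z_{v_0}(x)}$, because $i^{s\oplus t}=i^si^t(-1)^{st}$ for bits $s,t$. The number of CNOT gates is

$$\sum_{v\ne v_0}(\deg v-1)+2d-3=2n-\nu+d-2.\qquad\square$$

**Proof of Proposition 1(ii).** If $h$ of the edges at $v$ carry a one, then

$$i^{z_v}=i^{h^2}=i^h(-1)^{\binom h2}.$$

Up to single-qubit phases, $|\psi_G\rangle$ is therefore the graph state in which two qubits are adjacent when their edges share a vertex.

The non-identity stabilizer elements of this graph state are the products of its standard generators over nonempty edge sets $S$ [9]. Let $U$ be the set of vertices incident to an odd number of edges of $S$. Let $\operatorname{cut}(U)$ be the set of edges with exactly one end in $U$. An edge outside $S$ is adjacent to an odd number of edges of $S$ exactly when it lies in $\operatorname{cut}(U)$. The support of the stabilizer element is thus

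$$S\cup\operatorname{cut}(U).\tag{5}$$

The matrix $\rho_A$ is $2^{-|A|}$ times the sum of the stabilizer elements supported in $A$. It suffices to show that (5) has more than $k$ elements, and we may assume $|S|\le k$.

Let $T$ be the graph formed by $S$ and all edges with both ends in $U$. Every vertex of $T$ meets $S$, so $T$ has at most $2k$ vertices and is a forest. Choose two leaves $v,v'$ in one of its components. Each of them meets exactly one edge of $S$ and so lies in $U$.

The other edges of $G$ at $v$ and $v'$ are not in $T$, so they lead out of $U$. They give $\deg v+\deg v'-2$ distinct elements of $\operatorname{cut}(U)\setminus S$.

If the component is a single edge, (5) has at least $\deg v+\deg v'-1\ge k+1$ elements. Otherwise the two leaves meet different edges of $S$, and (5) has at least $\deg v+\deg v'\ge2a\ge k+1$ elements. $\square$

**The Petersen graph.** This cubic graph has 10 vertices, 15 edges and girth five, so part (i) gives 21 gates. Suppose that (5) has at most four elements. Then $S$ is a nonempty forest and $|U|\in\{2,4,6,8\}$.

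Any four vertices, and any two non-adjacent vertices, have a cut of size at least six. So $U$ or its complement is an adjacent pair. The cut then has four edges with distinct outer ends, and it contains $S$. If $U$ is the pair, the outer end of an edge of $S$ would also lie in $U$. If $U$ is the complement, four of its eight vertices would not meet $S$. Both are impossible, so the state is 4-uniform.

## Supplementary Note II: Running time of the evolutionary algorithm

The argument combines edge switching, in the spirit of Erdős and Sachs [15], with the fitness-level method [16].

Call a cycle *short* if its length is at most $2k$. Call two edges *far* if no path of length at most $2k-1$ joins an end of one to an end of the other. All degrees are at most $b+1$, so the number of edges that are not far from a given edge is at most

$$1+2(b+b^2+\dots+b^{2k})\le4b^{2k}\le n/2.$$

**Lemma 5.** *Exchanging the right labels of $e$ and $e'$ strictly decreases $F$ in each of the following cases:*

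*(i) $e$ lies on a short cycle and $e'$ is far from $e$;*

*(ii) $e$ lies on a cycle and $e'$ is in another component.*

*Proof.* Write $e=lr$ and $e'=l'r'$, so that the new edges are $lr'$ and $l'r$. In both cases $e$ and $e'$ are far, and $e$ lies on a cycle that avoids $e'$. The vertices $l$ and $r$ therefore stay connected, and after the exchange all four ends lie in one component. So $\kappa$ does not increase, and in case (ii) it decreases.

Consider a short cycle of the new graph that uses a new edge. Deleting its new edges leaves paths of the old graph of length at most $2k-1$. None of these joins an end of $e$ to an end of $e'$. The cycle must thus consist of both new edges, an $l$–$r$ path and an $l'$–$r'$ path.

Closing the two paths with $e$ and $e'$ gives two old cycles whose lengths add up to the length of the new one. Hence each old edge on the new cycle was already on a shorter cycle, and its term in (1) does not increase.

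The same description shows that a new edge is either on no short cycle, or only on short cycles of length at least $\ell(e)+\ell(e')$. So the terms of the two mutated genes do not increase either. In case (i), the term of $e$ strictly decreases. $\square$

**Proof of Theorem 2.** Let $s$ be the number of edges on short cycles. Case (i) provides at least $sn/2$ improving ordered pairs of genes.

Every component contains a cycle, since all degrees are at least two. Every component other than a largest one has at most $n/2$ edges. Case (ii) therefore provides at least $(\kappa-1)n/2$ improving pairs.

Since $F\le ks+\kappa-1$, a mutation improves the fitness with probability at least

$$\frac{\max\{s,\kappa-1\}}{2n}\ge\frac{F}{2(k+1)n}.$$

The fitness is an integer between $0$ and $(k+1)n$ and never increases. The expected time to reach zero is thus at most

$$\sum_{j=1}^{(k+1)n}\frac{2(k+1)n}{j}\le2(k+1)n\big(1+\ln((k+1)n)\big).$$

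Fewer than $a$ left labels are used $a+1$ times, so some vertex has degree $a$. Proposition 1, with $d=a$ and $\nu=\lfloor n/a\rfloor+\lfloor n/b\rfloor$, gives $Q_k=1$ and the count (4). $\square$

## Supplementary Note III: Cuts in the circuit as a tool for bounding the gate count

The case $k=1$ of Theorem 3 holds because every qubit must take part in a two-qubit gate. From now on $k\ge2$, so that $2\le a\le k$. We put

$$c=\frac{a+b}2=\frac{k+2}2.$$

### From circuits to networks

A *network* is a finite multigraph with $n$ vertices of degree one, called *terminals*, in which every other vertex has degree three. Each terminal has an integer weight between $1$ and $a/2$. We write $w_{\rm tot}$ for the total weight and $\chi$ for the number of edges minus the number of vertices.

For a vertex set $X$, let $t(X)$ be its number of terminals, $w(X)$ their total weight, and $\partial(X)$ the number of edges leaving $X$. The network is *admissible* if

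$$\partial(X)\ge t(X)\qquad\text{whenever }w(X)\le k.\tag{6}$$

The next lemma uses the standard min-cut bound on the Schmidt rank of a tensor network [17].

**Lemma 6.** *A circuit with $g$ CNOT gates that satisfies the hypothesis of Theorem 3 yields an admissible network with unit weights and $\chi=g-n$.*

*Proof.* Represent each qubit by a path with one vertex for every CNOT acting on it, in time order, followed by a terminal. Join the two vertices of each CNOT by an edge. This graph has $2g+n$ vertices and $3g$ edges.

Each CNOT has the form $A_0\otimes B_0+A_1\otimes B_1$. After absorbing the inputs and the single-qubit gates into the vertices, the output state is a tensor network on this graph with a binary index on every edge.

Fixing the indices on the edges leaving $X$ writes the state as a sum of $2^{\partial(X)}$ vectors, each a product between the terminals inside and outside $X$. If $t(X)\le k$, the Schmidt rank is $2^{t(X)}$ by hypothesis. This proves (6).

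Now repeatedly delete non-terminal vertices of degree one, and replace non-terminal vertices of degree two by single edges. Both operations preserve $\chi$. They also preserve (6), since the removed vertex can be put on the same side of any cut as one of its neighbours. Every component contains a terminal, and (6) forbids isolated terminals, so the process ends in a network. $\square$

Theorem 3 follows from Lemma 6 and the next statement, which gives $g-n\ge n-\sigma n$.

**Proposition 7.** *Every admissible network satisfies $\chi\ge n-\sigma w_{\rm tot}$.*

### Splitting a network into pieces

Any two terminals have total weight at most $a\le k$. By (6), they are not adjacent and have no common neighbour. We call the neighbour of a terminal its *port*. Again by (6), a port carries no loop.

Delete the terminals and split each port into two *twin* leaves, one on each of its remaining edges. Both leaves inherit the weight of the terminal. The components of the resulting graph are called *pieces*. The weight of a piece is the sum of its leaf weights.

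Deleting a terminal preserves $\chi$, and splitting a port lowers it by one. A piece has $\chi=-1$ if it is a tree and $\chi\ge0$ otherwise. The original network therefore satisfies

$$\chi\ge n-\#\{\text{tree pieces}\}.\tag{7}$$

A *branch* of a tree piece is one of the two components left after deleting an edge. Its weight is the total weight of the leaves of the piece that it contains.

**Lemma 8.** *Let $P$ be a tree piece of weight $W$. For a leaf $i$ of weight $w_i$ whose twin lies in a tree piece, let $y_i$ be the weight of that piece. Then*

$$W-w_i+y_i\ge k+1.\tag{8}$$

*If two such leaves $i\ne j$ lie in a branch of weight $J$, then*

$$J-w_i-w_j+y_i+y_j\ge k+1.\tag{9}$$

*Proof.* For (8), take $P$ and a fresh copy of the piece containing the twin of $i$, and identify the two twins. For (9), take the branch and attach fresh copies in the same way at $i$ and $j$. Then attach a terminal to each identified vertex and to each of the remaining leaves of the pieces.

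Call the resulting tree $Z$, and let $\tau$ be its number of terminals. Their total weight is the left side of the inequality to be proved.

The tree $Z$ maps naturally to the network, and the edge ends at each vertex map injectively. Call an edge end *missing* at a vertex of $Z$ if it is present at the image of that vertex but is not covered there. There is one missing end at each leaf that was not identified. For (9) there is one more, at the deleted edge. In both cases there are $\tau-1$ missing ends.

Let $m(v)$ be the number of preimages of a vertex $v$. For an edge $vv'$ with $v\ne v'$, the number $m(v)$ equals the number of preimages of that edge plus the number of times its end at $v$ is missing. Hence

$$\sum_{vv'}|m(v)-m(v')|\le\tau-1.$$

The level sets $X_h=\{v:m(v)\ge h\}$, for $h\ge1$, therefore satisfy

$$\sum_h\partial(X_h)\le\tau-1<\tau=\sum_h t(X_h).$$

So some $X_h$ has $\partial(X_h)<t(X_h)$. By (6) its weight is at least $k+1$, and the weight of $Z$ is no smaller. $\square$

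### Proof of Proposition 7

We use induction on the number of vertices. The second case below does not use the induction hypothesis and so also serves as the base.

*Case 1: some tree piece has weight $W\le a/2$.* Let it have $d\ge2$ leaves. It contains no pair of twins, since (8) would then give $2W>k$.

Let $X$ consist of the corresponding vertices of the network and their $d$ terminals. Each of the $d$ ports has one further edge end. By (6), these ends belong to $d$ distinct edges leaving $X$, so $X$ induces a tree.

Delete $X$ and end each of these $d$ edges in a new terminal of weight $W$. The new network has $n$ terminals, fewer vertices, and

$$\chi'=\chi-(d-1),\qquad w'_{\rm tot}=w_{\rm tot}+(d-1)W.$$

To see that it is admissible, let $Y$ be a set of weight at most $k$ that contains $j$ new terminals. If $j=0$, then (6) is inherited directly. If $j\ge1$, replace these terminals by $X$. This does not increase the weight, raises $t$ by $d-j$, and raises $\partial$ by at most $d-j$. So (6) for the old network implies (6) for $Y$.

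By induction, and because $\sigma W\le1$,

$$\chi\ge n-\sigma w_{\rm tot}+(d-1)(1-\sigma W)\ge n-\sigma w_{\rm tot}.$$

*Case 2: every tree piece has weight at least $(a+1)/2$.* Call a tree piece *light* if its weight is less than $c$, and *heavy* otherwise. Call a leaf *marked* if its twin lies in a light piece. By (8), twins cannot both lie in light pieces, so light pieces have no marked leaves.

Give a leaf of weight $w$ the charge

- $w/y$, if it lies in a light piece of weight $y$;
- $w(\sigma-1/y)$, if its twin lies in a light piece of weight $y$;
- $w\sigma/2$ otherwise.

All charges are nonnegative, because $1/y\le2/(a+1)\le\sigma$. Two twins together receive $\sigma w$, so the total charge is $\sigma w_{\rm tot}$.

Each light piece receives exactly one. Each heavy piece receives at least one, by Lemma 9 below. There are thus at most $\sigma w_{\rm tot}$ tree pieces, and (7) completes the proof. $\square$

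## Supplementary Note IV: Evaluation of the charge on a heavy piece

**Lemma 9.** *In Case 2 above, every heavy piece receives charge at least one.*

*Proof.* Let the piece have weight $W\ge c$. Put $u_i=c-y_i$ for a marked leaf $i$, and $u_i=0$ for an unmarked leaf.

Let $L$ be the piecewise linear function with $L(y)=1/y$ at the positive integers. It is convex and decreasing, and $L(c)=\sigma/2$. Define

$$f(u)=L(c-u)-L(c),\qquad\varepsilon=\frac{c\sigma}2-1=\frac{(b-a)^2}{4ab}.$$

Both $f(u)$ and $f(u)/u$ are nondecreasing for $u>0$. If $k$ is even, then $\varepsilon=0$ and the marked $u_i$ are positive integers. If $k$ is odd, they lie in $\{\frac12,\frac32,\dots\}$, and $f(\frac12)=2\varepsilon$.

The charge of the piece is

$$\frac{\sigma W}2-D,\qquad D=\sum_i w_if(u_i).$$

If no leaf is marked, this is at least $1+\varepsilon$. Otherwise, let leaf $0$ have the largest value $\delta=u_0>0$. Lemma 8 gives

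$$W-w_0\ge c-1+\delta,\tag{10}$$

and, for two marked leaves in a branch of weight $J$,

$$J-w_i-w_j\ge u_i+u_j-1.\tag{11}$$

Since $c-\delta\ge(a+1)/2$ and $a\ge c-\frac12$, we have $c\ge2\delta+\frac12$. Hence

$$W-w_0\ge3\delta-\tfrac12.\tag{12}$$

We will prove

$$D\le f(\delta)(W-2\delta)+2\varepsilon.\tag{13}$$

This suffices. The resulting lower bound on the charge is linear in $W$, with slope $\sigma-1/(c-\delta)\ge0$, and $W\ge c+\delta$ by (10). At $W=c+\delta$ it equals

$$\frac{\sigma(c+\delta)}2-(c-\delta)\Big(\frac1{c-\delta}-\frac\sigma2\Big)-2\varepsilon=c\sigma-1-2\varepsilon=1.$$

**Step 1: Branches with at least two marked leaves.** For a branch $B$, let $J$ be its weight, $u$ its largest value $u_i$, and $D(B)$ its contribution to $D$. Call $B$ *regular* if

$$D(B)\le f(u)(J-u)+\varepsilon.\tag{14}$$

We show by induction on size that every branch with at least two marked leaves is regular.

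Such a branch consists of a vertex and two smaller branches $B_1,B_2$. Let their weights be $J_1,J_2$ and their largest values be $u_1\ge u_2$, attained at leaves of weights $w_1,w_2$. If $B_1$ has at least two marked leaves, (14) follows from the induction hypothesis and $D(B_2)\le f(u_1)J_2$.

Otherwise $D(B_1)=f(u_1)w_1$, and $B_2$ has a marked leaf. Put $R=J-w_1\ge J_2$. By (11),

$$R\ge u_1+u_2+w_2-1\ge u_1+u_2.$$

We need $D(B_2)\le f(u_1)(R-u_1)+\varepsilon$. If $B_2$ has at least two marked leaves, then

$$D(B_2)-\varepsilon\le f(u_2)(R-u_2)\le\frac{f(u_1)}{u_1}\,u_2(R-u_2)\le f(u_1)(R-u_1),$$

where the last step uses $(u_1-u_2)(R-u_1-u_2)\ge0$. If $B_2$ has exactly one marked leaf, then

$$f(u_1)(R-u_1)\ge f(u_2)w_2+f(u_2)(u_2-1)\ge D(B_2)-\varepsilon,$$

because either $u_2\ge1$ or $u_2=\frac12$. This proves the claim.

**Step 2: Splitting the piece into three branches.** Among the branches that contain leaf $0$ and whose other leaves have total weight $p<\delta$, choose one, $B_0$, that is maximal under inclusion. Leaf $0$ alone is such a branch, so $B_0$ exists. By (11) it has no other marked leaf, and so $D(B_0)=f(\delta)w_0$.

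The edge leaving $B_0$ cannot end in a leaf. Otherwise $W-w_0<\delta+a/2\le\delta+c-1$, contrary to (10). It therefore ends in a vertex with two further branches $B'$ and $B''$.

Let $B'$ have weight $J'$ and largest value $u'$, attained at a leaf of weight $w'$. Put

$$\alpha'=\delta-u',\qquad\beta'=\delta+u'-J',$$

and use the same notation for $B''$. If $u'>0$, apply (11) to the branch formed by joining $B_0$ and $B'$. This gives

$$J'-u'-w'\ge\delta-1-p>-1.\tag{15}$$

If $u'=0$, the maximality of $B_0$ gives $p+J'\ge\delta$. In both cases

$$J'\ge u',\qquad0\le\alpha'\le\delta,\qquad\beta'\le p,\tag{16}$$

and likewise for $B''$.

Suppose that $B'$ is not regular. It then has exactly one marked leaf, by Step 1, and $J'-u'-w'<0$. By (15), $k$ is odd and

$$p=\delta-\tfrac12,\qquad J'=u'+w'-\tfrac12.\tag{17}$$

Moreover $u'\ge\frac32$, because for $u'=\frac12$ the inequality (14) would hold with equality.

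In the remaining steps we write $\varphi=f(\delta)/\delta$, so that $f(u)\le\varphi u$ for $0\le u\le\delta$.

**Step 3: Both $B'$ and $B''$ are regular.** We use the identity $u'(J'-u')=\delta(J'-\delta)+\alpha'\beta'$, its analogue for $B''$, and $W=w_0+p+J'+J''$. They give

$$D\le f(\delta)(W-2\delta)+2\varepsilon+\varphi\,(\alpha'\beta'+\alpha''\beta''-\delta p).$$

It remains to show that $\alpha'\beta'+\alpha''\beta''\le\delta p$. This follows from (16) if one of $\beta',\beta''$ is negative, or if $\alpha'+\alpha''\le\delta$.

Otherwise $\beta',\beta''\ge0$ and $\alpha'+\alpha''\ge\delta+\frac12$, since all these numbers are multiples of $\frac12$. By (12),

$$\alpha'+\alpha''+\beta'+\beta''=4\delta-J'-J''\le\delta+p+\tfrac12.$$

Thus $\beta'+\beta''\le p$, and the required inequality again follows from (16).

**Step 4: One branch, say $B'$, is not regular.** Now (17) holds, and $\alpha'$ is an integer with $0\le\alpha'\le\delta-\frac32$. Put $r=\delta-w'<\delta$. By (12) and (17) we have $J'+J''\ge2\delta$, which means

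$$r\le J''-\alpha'-\tfrac12.\tag{18}$$

Also $W-2\delta=w_0+w'+J''-1-\alpha'$ and $D(B')\le\varphi(\delta-\alpha')w'$. So (13) follows once we show

$$D(B'')\le\varphi\big(\delta(J''-1)-\alpha'r\big)+2\varepsilon.\tag{19}$$

*First suppose that $u''\le\frac12$.* Since $2\varepsilon=f(\frac12)\le\varphi/2$,

$$D(B'')\le2\varepsilon J''\le2\varepsilon+\tfrac12\varphi(J''-1).$$

It suffices that $\alpha'r\le(\delta-\frac12)(J''-1)$. This is clear if $\alpha'=0$ or $r\le0$. Otherwise $\alpha'\ge1$, and (18) gives $r\le J''-1$, which is enough.

*Now suppose that $u''\ge\frac32$.* Put $q=J''-u''+\frac12>0$. If $B''$ is regular, (14) gives $D(B'')\le\varphi u''q+\varepsilon$. If it is not, then $w''=q$ by the analogue of (17), and the same bound holds. Since

$$\delta(J''-1)-u''q=\delta\big(u''-\tfrac32\big)+\alpha''q,$$

it suffices that

$$\alpha'r\le\delta\big(u''-\tfrac32\big)+\alpha''q.$$

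This is clear if $r\le0$ or $\alpha'\le u''-\frac32$. Otherwise $\alpha'\ge u''-\frac12$, and (18) gives $0<r<q$. Using $\alpha'\le\delta-\frac32=(u''-\frac32)+\alpha''$, we obtain

$$\alpha'r\le\big(u''-\tfrac32\big)r+\alpha''r\le\delta\big(u''-\tfrac32\big)+\alpha''q.$$

This proves (19), and with it (13), Lemma 9 and Theorem 3. $\square$
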